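# XML Compression via DAGs: Exact Worst Case and Limit Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unranked tree can be stored as its minimal dag, as the minimal dag of its binary encoding (bdag), or as its hybrid dag (hdag). Bousquet-Mélou, Lohrey, Maneth and Noeth proved that an hdag or bdag with $h$ edges forces a dag with at most $h^2/2$ edges. We show that the exact maximum is $\lfloor (h+1)(h+2)/6\rfloor$, for every $h$. For uniformly random trees with $n$ edges, we determine the average sizes of all three dags up to $o(\sqrt n)$; for the hdag even the leading term had been left open. We also prove that the sizes have linear variance and are jointly asymptotically normal. The limit law for the minimal dag holds for every critical Galton–Watson tree with offspring variance $0<\sigma^2<\infty$, conditioned on its size: the number of different subtrees has variance asymptotic to $(4/\pi-1)n/\sigma^2$.

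## 1 Introduction

The minimal dag of a tree keeps one copy of each subtree, and is a standard way to compress the tree structure of XML documents. If the tree is first put into first child/next sibling form, one obtains the *binary dag*, which shares the ends of sibling sequences instead. Bousquet-Mélou, Lohrey, Maneth and Noeth [2] compared these two structures and combined them into the *hybrid dag*, which is never larger than either.

Their main worst-case result is that
$$|\mathrm{dag}(t)|\le\tfrac12|\mathrm{hdag}(t)|^2\le\tfrac12|\mathrm{bdag}(t)|^2$$
for trees with at least two edges, where $|\cdot|$ counts edges. They also give trees showing that $1/2$ cannot be replaced by anything below $1/6$. We close this gap, including all lower order terms. Among the trees whose dag has $e$ edges, the smallest bdag and the smallest hdag both have exactly
$$\Big\lceil \tfrac12\big(\sqrt{24e+1}-3\big)\Big\rceil$$
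edges (Theorem 4 and Corollary 5).

**Size of the dags of a random tree.** Flajolet, Sipala and Steyaert [6] found that the minimal dag of a random tree of size $n$ has about $Cn/\sqrt{\ln n}$ nodes on average. A complete proof is given in [2], with relative error $O(1/\ln n)$, for the nodes and edges of the dag and bdag of trees with $m$ labels. The average size of the hdag is posed there as an open problem.

Ralaivaosaona and Wagner [10] reproved the estimate of [6] for simply generated trees, and found periodic fluctuations in the number of repeated subtrees. Seelbach Benkner and Wagner [11] showed that the leading term also holds with high probability. Poisson and normal limits are known for the number of *occurrences* of prescribed subtrees [1, 3, 7, 8]. To our knowledge, neither the variance nor a limit law was known for the number of *different* subtrees. We prove the following.

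- The average hdag has $\frac52\kappa_m n/\sqrt{\ln n}$ edges to first order, where $\kappa_m=\sqrt{\ln(4m)/\pi}$. This is $5/6$ of the average for the dag or bdag.
- The average sizes are given by explicit series up to $o(\sqrt n)$, and have complete asymptotic expansions with periodic coefficients (Theorems 7 and 8).
- The sizes are jointly asymptotically normal, with explicit linear variances that do not depend on $m$ (Theorem 7). For the minimal dag, a finite offspring variance suffices (Theorem 6).

The proofs use several earlier ideas. Splitting the subtrees at a size of order $\ln n$ is the cut-point method of [5, 11], and Wagner [12] placed the cut by an entropy argument for binary search trees. The conditional independence of subtrees of equal size is exploited in [11]. For the number of large subtrees we follow Janson's treatment of additive functionals [7], which uses cyclic words and the Le Cam–Holst conditioning method. His theorem concerns a fixed functional and ours varies with $n$, so we give a full proof. The main new step shows that the size of the dag and the number of large subtrees differ, after centering, by $o(\sqrt n)$ in $L^2$. The probabilistic proofs are in the Appendix.

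## 2 Trees and dags

We use the notation of [2]. Trees are finite, rooted, ordered and node-labeled. For a tree or dag $d$, we write $\|d\|$ for its number of nodes and $|d|$ for its number of edges, counted with multiplicity. The *subtree* $t/v$ consists of the node $v$ and all its descendants.

The nodes of $\mathrm{dag}(t)$ are the different subtrees of $t$. The node $f(t_1,\dots,t_r)$ has $r$ outgoing edges, to $t_1,\dots,t_r$, and the word $t_1\cdots t_r$ is its *child sequence*. The node is *inner* if $r\ge1$. The *sibling sequence* of a node $v$ of $t$ is the sequence of subtrees rooted at $v$ and at its right siblings.

In the binary tree $\mathrm{fcns}(t)$, the left child of a node is its first child in $t$, and the right child is its next sibling. We put $\mathrm{bdag}(t)=\mathrm{dag}(\mathrm{fcns}(t))$. Here left and right children are distinguished, and absent children are not counted.

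To obtain $\mathrm{hdag}(t)$, regard each inner node of $\mathrm{dag}(t)$ as a tree of height one, whose leaves are labeled with the names of its children. Then encode these trees by fcns and take the minimal dag of the resulting forest. We need only the following counting formulas.

**Lemma 1** ([2, Section 6.2]). *Let $|t|\ge1$. Let $k$ be the number of inner nodes of $\mathrm{dag}(t)$, and $s$ the number of different sibling sequences of length at least two. Let $k'\ge k$ be the number of different sibling sequences whose first tree has an edge. Then*
$$|\mathrm{hdag}(t)|=k+s,\qquad |\mathrm{bdag}(t)|=k'+s .$$

In both formulas, $s$ counts the right edges and the other term counts the left edges. Note that $s$ is also the number of different words of length at least two that are suffixes of child sequences.

## 3 Exact worst-case sizes of dag, bdag, and hdag

Fix a tree $t$ with $|t|\ge1$, and let $k$ and $s$ be as in Lemma 1. Let $r$ be the maximal length of a child sequence. Let $u_\ell$ be the number of nodes of $\mathrm{dag}(t)$ whose child sequence has length at least $\ell$. Let $c_\ell$ be the number of different suffixes of length exactly $\ell$ of child sequences. Then
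$$|\mathrm{dag}(t)|=k+\sum_{\ell=2}^r u_\ell,\qquad s=\sum_{\ell=2}^r c_\ell .$$
The next lemma exploits the fact that every node must be reachable from the root.

**Lemma 2.** *For $2\le \ell\le r$ we have $u_\ell\le s+1-\ell+c_\ell$.*

*Proof.* Let $U$ be the set of nodes counted by $u_\ell$. Let $W\supseteq U$ be the set of nodes of the dag from which a node of $U$ can be reached. We count in two ways the set $\mathcal S$ of non-empty suffixes of child sequences of nodes in $W$.

Every node of $W$ except the root has a parent in $W$, so it is the first letter of a word in $\mathcal S$. Choose a node of $U$ with no proper descendant in $U$. None of its children lies in $W$, so its child sequence supplies at least $\ell$ further words. Hence $|\mathcal S|\ge |W|-1+\ell$.

At most $s$ words of $\mathcal S$ have length at least two. The others are last letters of child sequences. The nodes of $U$ supply at most $c_\ell$ last letters, and the remaining nodes of $W$ at most $|W|-u_\ell$. Hence $|\mathcal S|\le s+c_\ell+|W|-u_\ell$. Comparing the two bounds proves the lemma. ∎

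**Lemma 3.** *We have $|\mathrm{dag}(t)|\le G(k,s):=k+\sum_{j=1}^s\min(k,j)$.*

*Proof.* Since $u_\ell\le k$ and $c_\ell\ge1$, Lemma 2 gives
$$u_\ell\le\min(k,s+2-\ell)+(c_\ell-1).$$
Summing over $2\le\ell\le r$ yields
$$|\mathrm{dag}(t)|\le k+\sum_{j=s-r+2}^{s}\min(k,j)+(s-r+1).$$
The last term is at most $\sum_{j=1}^{s-r+1}\min(k,j)$. ∎

**Theorem 4.** *Let $F(h)=\lfloor (h+1)(h+2)/6\rfloor$. Every tree $t$ with $|t|\ge 1$ satisfies*
$$|\mathrm{dag}(t)|\le F(|\mathrm{hdag}(t)|)\le F(|\mathrm{bdag}(t)|).$$
*Conversely, let $h\ge1$ and $F(h-1)<e\le F(h)$. Then there is a tree $t$ over a single label with $|\mathrm{dag}(t)|=e$ and $|\mathrm{hdag}(t)|=|\mathrm{bdag}(t)|=h$.*

*Proof.* We maximize $G(k,s)$ subject to $k+s=h$. If $k\ge s+2$, then $G(k-1,s+1)-G(k,s)=s\ge0$. So we may assume $k\le s+1$, and then
$$G(k,s)=k(s+1)-\binom k2=\frac{(h+1)(h+2)}6-\frac{(2h+3-6k)^2-1}{24}. \tag{1}$$
Since $2h+3-6k$ is odd and $G(k,s)$ is an integer, we get $G(k,s)\le F(h)$. Together with Lemmas 1 and 3, this proves both inequalities.

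For the converse we adapt the lower bound example of [2]. Take $k=\lceil h/3\rceil$ and $s=h-k$. Then $k\le s+1$ and $|2h+3-6k|\le3$, so (1) gives $G(k,s)=F(h)$. Checking the three residues of $h$ modulo 3 shows that $F(h)-F(h-1)=k$. Thus $\delta=F(h)-e$ lies in $[0,k-1]$.

Put $q=h+2-2k\ge k$. Writing $a^q$ for $q$ leaves, define
$$t_1=a(a^{q-\delta}),\qquad t_i=a(t_{i-1},\dots,t_1,a^q)\quad(2\le i\le k).$$
The inner nodes of $\mathrm{dag}(t_k)$ are $t_1,\dots,t_k$, so
$$|\mathrm{dag}(t_k)|=kq+\binom k2-\delta=G(k,s)-\delta=e.$$
The sibling sequences are $t_k$ and the non-empty suffixes of $t_{k-1}\cdots t_1a^q$ (note that $\delta=0$ if $k=1$). This word has length $s+1$, and $k'=k$. By Lemma 1, the hdag and the bdag both have size $h$. ∎

Solving $e\le F(h)$ for $h$ gives the exact form of the square root bound.

**Corollary 5.** *Let $e\ge 1$. Over any non-empty alphabet, the minimum of $|\mathrm{bdag}(t)|$ over all trees with $|\mathrm{dag}(t)|=e$ is $\lceil(\sqrt{24e+1}-3)/2\rceil$. The same holds for $|\mathrm{hdag}(t)|$.*

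## 4 Average sizes and limit laws

### 4.1 Simply generated trees

Let $\mathcal A$ be a countable alphabet. Each letter $a$ has a degree $\deg(a)\in\{0,1,2,\dots\}$ and a probability $p(a)>0$. Let $X$ be a random letter and $\xi=\deg(X)$. We assume that
$$\mathbb E\xi=1,\qquad 0<\sigma^2:=\operatorname{Var}\xi<\infty,\qquad \sum_a p(a)^\theta<\infty\ \text{ for some }\theta\in(0,1). \tag{2}$$
The last condition is automatic when the number of letters of each degree is bounded, because then $p(a)\le \mathbb E\xi^2/\deg(a)^2$ shows that $\theta=2/3$ works. In particular, it is no restriction for ordinary Galton–Watson trees. Under (2), the entropy $H=-\sum_a p(a)\ln p(a)$ is positive and finite.

We consider trees in which a node labeled $a$ has $\deg(a)$ children. For such a tree $u$, let $p(u)$ be the product of the probabilities of its labels. This is the law of a critical Galton–Watson tree. Let $t_n$ be this tree conditioned to have $n$ nodes, where $n$ runs through the sizes of positive probability.

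A *weight* is a function $w:\mathcal A\to\mathbb R$. For a tree $u$, we write $w(u)$ for the weight of its root label. Put
$$M_w(n)=\sum_u w(u)\big(1-e^{-np(u)}\big).$$

**Theorem 6.** *Assume (2), and let $Z$ be a centered normal variable with variance $(4/\pi-1)/\sigma^2$. Then*
$$\frac1{\sqrt n}\Big(\|\mathrm{dag}(t_n)\|-M_1(n),\ |\mathrm{dag}(t_n)|-M_{\deg}(n)\Big)\longrightarrow\big(Z,\ (1+\sigma^2)Z\big)$$
*in distribution, with convergence of all first and second moments. Moreover,*
$$M_1(n)\sim\sqrt{\frac{2H}{\pi\sigma^2}}\,\frac n{\sqrt{\ln n}},\qquad M_{\deg}(n)\sim(1+\sigma^2)M_1(n).$$

The proof is given in Section A.1.

### 4.2 Unranked trees with $m$ labels

Fix $m\ge1$, put $b=4m$, and let $C_k=\frac1{k+1}\binom{2k}k$. All the averages are expressed through two series:
$$A(y)=\sum_{k\ge1}C_{k-1}m^k\big(1-e^{-y/b^k}\big),\qquad B(y)=\sum_{k\ge1}C_km^k\big(1-e^{-y/b^k}\big).$$
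With Euler's constant $\gamma$ and $\chi_j=2\pi ij/\ln b$, we also define
$$Q(y)=\gamma-1+\frac{\ln b}2-\sum_{j\ne0}\frac{\Gamma(-\chi_j)}{1+\chi_j}\,y^{\chi_j},\qquad Q^*(y)=Q(2y)+\ln2 .$$
Both $Q$ and $Q^*$ are periodic in $\log_b y$.

| size $S$ | $M_S(n)$ | $c_S$ | $\Omega_S(n)$ |
|---|---|---|---|
| $\Vert\mathrm{dag}(t)\Vert$ | $A(2n)$ | $1$ | $Q^*(n)-\frac34\ln b$ |
| $\Vert\mathrm{bdag}(t)\Vert$ | $B(n)$ | $2$ | $Q(n)+\frac14\ln b$ |
| $\vert\mathrm{dag}(t)\vert$ | $B(2n)-A(2n)$ | $3$ | $Q^*(n)+\frac7{12}\ln b$ |
| $\vert\mathrm{bdag}(t)\vert$ | $2B(n)-2A(n)$ | $3$ | $Q(n)+\frac7{12}\ln b$ |
| $\vert\mathrm{hdag}(t)\vert$ | $A(2n)+B(n)-A(n)$ | $\frac52$ | $\frac25Q^*(n)+\frac35Q(n)+\frac1{20}\ln b$ |

*Table 1. Centering, leading constant and first correction for the five sizes.*

**Theorem 7.** *Let $t$ be a uniformly random $m$-labeled unranked tree with $n$ edges. Let $Z$ be a centered normal variable with variance $2/\pi-1/2$. Jointly for the five sizes $S$ of Table 1,*
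$$\frac{S-M_S(n)}{\sqrt n}\longrightarrow c_SZ$$
*in distribution, with convergence of all first and second moments. In particular,*
$$\mathbb ES=M_S(n)+o(\sqrt n),\qquad \operatorname{Var}S\sim c_S^2\Big(\frac2\pi-\frac12\Big)n .$$

**Theorem 8.** *For each size $S$ there are continuous functions $\Phi_{S,j}$ of period one such that, for every $J\ge1$,*
$$\mathbb ES=c_S\kappa_m\frac n{\sqrt{\ln n}}\bigg(1-\frac{\Omega_S(n)}{2\ln n}+\sum_{j=2}^{J}\frac{\Phi_{S,j}(\log_bn)}{\ln^jn}+O\Big(\frac1{\ln^{J+1}n}\Big)\bigg).$$

These theorems are proved in Sections A.2 and A.3. The first four constants $c_S$ are those of [2]. They do not distinguish the edge sizes of the dag and the bdag, but the finer estimates do.

**Corollary 9.** *We have $\mathbb E\big(|\mathrm{bdag}(t)|-|\mathrm{dag}(t)|\big)=\Theta(n/\ln^{3/2}n)$. With probability $1-o(n^{-1}\ln^3n)$,*
$$|\mathrm{hdag}(t)|<|\mathrm{dag}(t)|<|\mathrm{bdag}(t)| .$$

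*Proof.* The upper bound on the mean follows from Theorem 8. By Theorem 7, the mean equals
$$\sum_{k\ge1}(C_k-C_{k-1})m^k\big(1-e^{-n/b^k}\big)^2+o(\sqrt n),$$
and the single term $k=\lfloor\log_bn\rfloor$ gives the lower bound. By Theorem 7 again, this difference has variance $o(n)$. The difference $|\mathrm{dag}(t)|-|\mathrm{hdag}(t)|$ has mean $\Theta(n/\sqrt{\ln n})$ and variance $O(n)$. Apply Chebyshev's inequality to both. ∎

## 5 Conclusion and future work

The largest possible gain of the bdag or hdag over the dag is now known for every size. On uniformly random trees, the hdag saves asymptotically one sixth of the edges, and the dag beats the bdag by a term of lower order. At scale $\sqrt n$, all the sizes are driven by one random variable, the number of nodes with more than about $\log_{4m}n$ descendants.

We have not determined the limit law of $|\mathrm{bdag}(t)|-|\mathrm{dag}(t)|$, whose fluctuations are $o(\sqrt n)$. It would also be interesting to treat offspring laws of infinite variance, and dags that identify subtrees up to reordering of children, as in [11].

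## A Appendix: Proofs of the asymptotic results

Throughout, $C$ and $c$ are positive constants that may depend on $p$ and on the weight, but not on $n$ or $k$. We write $\|\cdot\|_2$ for the $L^2$ norm, and $V\approx V'$ if $\|V-V'\|_2=o(\sqrt n)$.

### A.1 Proof of Theorem 6

Fix integers $L=L(n)=H^{-1}\ln n+O(1)$. For a weight $w$, let $D_w$ be the total weight of the different subtrees of $t_n$. Thus $D_1=\|\mathrm{dag}(t_n)\|$ and $D_{\deg}=|\mathrm{dag}(t_n)|$. Put
$$Y_w=\sum_{v:\ \|t_n/v\|>L}w(t_n/v),\qquad \mu_w=\sum_{\|u\|>L}w(u)p(u),\qquad \hat w=\mathbb E[w(X)\xi],$$
and let $\rho_k=\sum_{\|u\|=k}p(u)$. Sums over $k$ run only over sizes with $\rho_k>0$.

Step 1 collects standard tools. Steps 2–4 replace $D_w$ by $Y_w$, and Steps 5–6 find the limit law.

#### Step 1: cyclic words

Let $(X_i)_{i\in\mathbb Z}$ be independent copies of $X$. Put $\eta_i=\deg(X_i)-1$ and $S_j=\eta_1+\dots+\eta_j$. The *code* of a tree lists its labels in preorder. No code is a proper prefix of another, and a code that starts inside another code also ends inside it. We use two classical facts.

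The first is the *cycle lemma* (see e.g. [7]). If $S_j=-d<0$, then exactly $d$ of the $j$ rotations of $X_1\cdots X_j$ are concatenations of $d$ codes. Hence, for every rotation invariant function $\Psi\ge0$ of $X_1\cdots X_j$,
$$\mathbb E[\Psi;\ X_1\cdots X_j\text{ consists of }d\text{ codes}]=\frac dj\,\mathbb E[\Psi;\ S_j=-d]. \tag{3}$$

The second is the *local limit theorem* [9, Theorem VII.1]. Let $h$ now denote the gcd of the degrees. Uniformly for $x\equiv-j\pmod h$,
$$\sqrt j\ \mathbb P(S_j=x)=\frac h{\sigma\sqrt{2\pi}}\,e^{-x^2/(2\sigma^2j)}+o(1). \tag{4}$$
The probability is zero for all other $x$. In particular, $\mathbb P(S_j=x)\le C/\sqrt j$.

Let $|w|\le C(1+\deg)$. Remove the root and apply (3), (4) and dominated convergence. For $k\equiv1\pmod h$ this gives
$$\sum_{\|u\|=k}w(u)p(u)=\sum_ap(a)w(a)\frac{\deg(a)}{k-1}\,\mathbb P\big(S_{k-1}=-\deg(a)\big)=\frac{h\hat w+o(1)}{\sigma\sqrt{2\pi}}\,k^{-3/2}.$$
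Thus $\rho_k\ge ck^{-3/2}$ whenever $\rho_k>0$. Summing over $k$ gives
$$\mu_w=(\hat w+o(1))\sqrt{\frac2{\pi\sigma^2L}},\qquad \sum_{\|u\|\le L}\|u\|\,w(u)p(u)=(\hat w+o(1))\sqrt{\frac{2L}{\pi\sigma^2}} . \tag{5}$$

Let $\mathbb P_n$ be the law of $X_1\cdots X_n$ given $S_n=-1$, with indices read modulo $n$. Exactly one rotation of this word is a code, and the corresponding tree is distributed as $t_n$. The occurrences of a subtree are the cyclic occurrences of its code.

Fix $\delta\in(0,1)$ and let $j=\lfloor(1-\delta)n\rfloor$. Under $\mathbb P_n$, the word $X_1\cdots X_j$ has a density with respect to its unconditioned law. Where $S_j=x$, this density is, by (4) and uniformly in $x$,
$$\frac{\mathbb P(S_{n-j}=-1-x)}{\mathbb P(S_n=-1)}=\delta^{-1/2}e^{-x^2/(2\sigma^2\delta n)}+o(1). \tag{6}$$
Taking $\delta=1/4$ and using rotation invariance, we obtain
$$\mathbb E_n\Psi\le C\,\mathbb E\Psi \tag{7}$$
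for every function $\Psi\ge0$ of at most $3n/4$ cyclically consecutive letters.

Let $N_k$ be the number of nodes $v$ with $\|t_n/v\|=k$. The following is a simple variant of [7, Theorem 6.7].

**Lemma 10.** *For $k\le n/4$ we have $\mathbb E(N_k-n\rho_k)^2\le Cn\rho_k$.*

*Proof.* Let $I_i$ indicate that a code of length $k$ starts at position $i$. Two such codes cannot overlap. So, without conditioning, two different indicators are either independent or mutually exclusive. A sum of $j$ of them therefore has variance at most $j\rho_k$. Split $\sum_{i=1}^n(I_i-\rho_k)$ into two halves and apply (7) to each. ∎

#### Step 2: subtrees on the wrong side of the threshold

Subtrees with fewer than $L$ nodes are typically repeated, and larger ones are typically unique. We now measure the exceptions. For a weight $0\le\omega\le(1+\deg)^2$, let
$$\Delta_k(\omega)=\sum_{\|u\|=k}\omega(u)p(u)\cdot\begin{cases}\min\big(1,\ 1/(np(u))\big)&\text{if }k\le L,\\ \min\big(1,\ np(u)/\rho_k\big)&\text{if }L<k\le L^2.\end{cases}$$

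**Lemma 11.** *For $k\le L^2$,*
$$\Delta_k(\omega)\le\frac CL\,\mathbb E\Big[\omega(X)\min\Big(1,\frac\xi{\sqrt L}\Big)\Big]e^{-H|k-L|/\sqrt L}+Ce^{-c\sqrt L}.$$

*Proof.* Let $\zeta(a)=-\ln p(a)-H$, and extend $\zeta$ additively to words and trees. The variable $\zeta(X)$ is centered. By (2), its moment generating function is finite near $0$. Hence $\mathbb Ee^{x\zeta(X)}\le e^{Cx^2}$ for small $|x|$.

Put $\varepsilon=L^{-1/2}$ if $k\le L$, and $\varepsilon=-L^{-1/2}$ otherwise. We have $\min(1,x)\le x^{|\varepsilon|}$ and $\ln n=HL+O(1)$. Also $\rho_k^{-|\varepsilon|}\le C$ for $k\le L^2$. So the minimum in the definition of $\Delta_k$ is at most
$$Ce^{-H|k-L|/\sqrt L}\,e^{\varepsilon\zeta(u)}. \tag{8}$$

Suppose first that $k\notin[L/2,2L]$. We use $\omega(u)\le k^2$ and extend the sum from codes to all words of length $k$. This gives
$$\Delta_k(\omega)\le Ck^2\exp\big(-H|k-L|/\sqrt L+Ck/L\big)\le Ce^{-c\sqrt L}.$$

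Now let $k\in[L/2,2L]$ and $j=k-1$. The trees whose root label satisfies $p(a)<e^{-\sqrt L}$ contribute at most
$$k^2e^{-(1-\theta)\sqrt L}\sum_ap(a)^\theta\le Ce^{-c\sqrt L}.$$
Every other root label $a$ satisfies $e^{\varepsilon\zeta(a)}\le C$. Let $d=\deg(a)$. By (8) and (3), the trees with root label $a$ contribute at most
$$Cp(a)\omega(a)\,e^{-H|k-L|/\sqrt L}\ \frac dj\ \mathbb E\big[e^{\varepsilon\zeta(X_1\cdots X_j)};\ S_j=-d\big].$$
It therefore suffices to prove
$$(\sqrt L+d)\ \mathbb E\big[e^{\varepsilon\zeta(X_1\cdots X_j)};\ S_j=-d\big]\le C. \tag{9}$$

Cut $X_1\cdots X_j$ into three blocks of almost equal length. Let $S^{(i)}$ and $\zeta^{(i)}$ be the sums of $\eta$ and $\zeta$ over block $i$. On the event $S_j=-d$,
$$(\sqrt L+d)\,e^{\varepsilon\zeta(X_1\cdots X_j)}\le\sum_{i,i'=1}^3\big(\sqrt L+|S^{(i)}|\big)e^{3\varepsilon\zeta^{(i')}} .$$
By the Cauchy–Schwarz inequality, each term on the right has expectation $O(\sqrt L)$. Each term involves at most two blocks. Given two blocks, the event $S_j=-d$ has probability $O(1/\sqrt L)$, by (4) applied to the remaining block. This proves (9). ∎

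#### Step 3: subtrees of one size

Let $0\le w\le1+\deg$. Let $D^{(k)}$ be the total weight of the different subtrees of $t_n$ with $k$ nodes. Let $R^{(k)}$ be the total weight of their occurrences other than the first. Define
$$d_k=\sum_{\|u\|=k}w(u)\big(1-e^{-np(u)}\big),\qquad r_k=\sum_{\|u\|=k}w(u)\big(np(u)-1+e^{-np(u)}\big).$$

**Lemma 12.** *For large $n$,*
$$\|D^{(k)}-d_k\|_2^2\le Cn\Delta_k(w^2)\quad\text{if }k\le L,$$
$$\|R^{(k)}-r_k\|_2^2\le Cn\Delta_k(w^2)\quad\text{if }L<k\le L^2.$$

*Proof.* The subtree occurrences with $k$ nodes are disjoint. Replacing them by other trees with $k$ nodes does not change their positions, and $p$ is multiplicative. So, given $N_k$, they are independent with law $q_u=p(u)/\rho_k$.

Let $U_1,U_2,\dots$ be independent with this law, and independent of $N_k$. Let $D(j)$ be the total weight of the different trees among $U_1,\dots,U_j$, and let $R(j)=\sum_{i\le j}w(U_i)-D(j)$. We may take $D^{(k)}=D(N_k)$ and $R^{(k)}=R(N_k)$.

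Put $\lambda=n\rho_k$, which lies in $[1,n]$ for large $n$, and put $j_0=\lceil\lambda\rceil$. Let $\Pi$ be an independent Poisson variable with mean $\lambda$. By Lemma 10, the bound $N_k\le n$, and the Poisson moments,
$$\mathbb E\big[(J-j_0)^2(1+J/n)\big]\le C\lambda\qquad\text{for }J=N_k\text{ and }J=\Pi. \tag{10}$$

The multiplicities of the trees $u$ among $U_1,\dots,U_\Pi$ are independent Poisson variables with means $np(u)$. Hence $\mathbb ED(\Pi)=d_k$ and $\mathbb ER(\Pi)=r_k$. A Poisson variable $P$ with mean $x$ satisfies
$$\operatorname{Var}\mathbf 1_{P>0}\le\min(x,1),\qquad \operatorname{Var}\big((P-1)^+\big)\le\min(x,x^2).$$
So $\operatorname{Var}D(\Pi)\le n\Delta_k(w^2)$ for $k\le L$, and $\operatorname{Var}R(\Pi)\le n\Delta_k(w^2)$ for $k>L$. It remains to compare the values at $N_k$ and at $\Pi$ with the value at $j_0$.

*Case $k\le L$.* The increment $D(i+1)-D(i)$ has second moment
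$$\alpha_i=\sum_uw(u)^2q_u(1-q_u)^i,$$
which is non-increasing in $i$. So the average of $\sqrt{\alpha_i}$ over the increments between any $j$ and $j_0$ is at most its average over $0\le i<j_0$. The triangle inequality and Jensen's inequality give
$$\|D(j)-D(j_0)\|_2^2\le\frac{(j-j_0)^2}{j_0}\sum_{i<j_0}\alpha_i\le(j-j_0)^2\sum_uw(u)^2\min(q_u,1/\lambda)=(j-j_0)^2\,\frac{n\Delta_k(w^2)}\lambda .$$

*Case $k>L$.* The increment $R(i+1)-R(i)$ has second moment at most
$$\sum_uw(u)^2q_u\min(1,iq_u)\le\max(1,i/n)\,\frac{n\Delta_k(w^2)}{\lambda}.$$
Since $j_0\le n$, it follows that
$$\|R(j)-R(j_0)\|_2^2\le(j-j_0)^2(1+j/n)\,\frac{n\Delta_k(w^2)}\lambda .$$

In both cases, condition on $J=j$ and apply (10). ∎

#### Step 4: summing over all sizes

**Proposition 13.** *If $0\le w\le1+\deg$, then*
$$D_w-M_w(n)\approx Y_w-n\mu_w\qquad\text{and}\qquad M_w(n)=n\mu_w+O(n/L).$$

*Proof.* By definition,
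$$D_w-Y_w=\sum_{k\le L}D^{(k)}-\sum_{k>L}R^{(k)},\qquad M_w(n)-n\mu_w=\sum_{k\le L}d_k-\sum_{k>L}r_k .$$

We first discard the sizes $k>L^2$. Let $p_*=\max_ap(a)<1$. Then
$$\mathbb P(R^{(k)}\ne0)\le n^2p_*^k/\rho_k,\qquad r_k\le kn^2p_*^k.$$
Summed over $k>L^2$, both bounds decay faster than any power of $n$. Since $\sum_kR^{(k)}\le2n$, these sizes contribute $o(1)$ in $L^2$.

For the remaining sizes we use Lemmas 12 and 11 and sum a geometric series. The $L^2$ norm of $(D_w-M_w(n))-(Y_w-n\mu_w)$ is at most
$$C\sum_{k\le L^2}\sqrt{n\Delta_k(w^2)}+o(1)\le C\sqrt n\ \mathbb E\Big[(1+\xi)^2\min\Big(1,\frac\xi{\sqrt L}\Big)\Big]^{1/2}+o(\sqrt n).$$
The expectation tends to zero by dominated convergence. This proves the first claim.

For the second claim, note that $0\le d_k\le n\Delta_k(w)$ for $k\le L$, and $0\le r_k\le n\Delta_k(w)$ for $L<k\le L^2$. Since $\mathbb E[w(X)\xi]<\infty$, Lemma 11 gives $\sum_{k\le L^2}\Delta_k(w)=O(1/L)$. ∎

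#### Step 5: the large subtrees

**Proposition 14.** *Let $w=\alpha+\beta\deg$ with $\alpha,\beta\in\mathbb R$. Then $(Y_w-n\mu_w)/\sqrt n$ converges in distribution, with its first two moments, to a centered normal variable with variance*
$$v=\frac{\hat w^2}{\sigma^2}\Big(\frac4\pi-1\Big).$$
*The value $v=0$ is allowed.*

*Proof.* Let $f_i=w(X_i)$ if a code of length at most $L$ starts at position $i$, and $f_i=0$ otherwise. Then $f_i$ depends only on $X_i,\dots,X_{i+L-1}$. Moreover, $|f_i|\le CL$ and $\mathbb Ef_i^2\le C$. Put
$$\nu=\mathbb Ef_1=\alpha+\beta-\mu_w,\qquad g_i=f_i-\nu+\frac\nu{\sigma^2}\eta_i,\qquad G_j=g_1+\dots+g_j .$$
The weights of the nodes of a tree with $k$ nodes add up to $(\alpha+\beta)k-\beta$. Hence, under $\mathbb P_n$,
$$Y_w-n\mu_w=-G_n+O(1). \tag{11}$$

*The variance without conditioning.* Write $\langle f,f'\rangle=\sum_{i\in\mathbb Z}\operatorname{Cov}(f_1,f'_i)$. Let $\tau$ be the length of the code that starts at position 1. The letters after position $\tau$ are independent copies of $X$, independent of that code. Therefore
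$$\langle f,\eta\rangle=\mathbb E[f_1S_\tau]=-\nu,\qquad\text{and so}\qquad\langle g,\eta\rangle=0.$$
If $\tau\le L$, then $f_1+\dots+f_\tau=(\alpha+\beta)\tau-\beta$. Thus
$$\sum_{i\ge2}\operatorname{Cov}(f_1,f_i)=\mathbb E\big[f_1\big((\alpha+\beta)\tau-\beta-f_1-(\tau-1)\nu\big)\big]=\mu_w\mathbb E[f_1\tau]-\beta\nu-\operatorname{Var}f_1 .$$
It follows that
$$\langle g,g\rangle=2\mu_w\mathbb E[f_1\tau]-2\beta\nu-\operatorname{Var}f_1-\frac{\nu^2}{\sigma^2}.$$
By (5), the first term tends to $4\hat w^2/(\pi\sigma^2)$. We also have $\nu\to\alpha+\beta$ and $\operatorname{Var}f_1\to\beta^2\sigma^2$. So the sum of the other three terms tends to
$$-\frac{(\alpha+\beta+\beta\sigma^2)^2}{\sigma^2}=-\frac{\hat w^2}{\sigma^2}.$$
Hence $\langle g,g\rangle\to v$. The individual covariances are bounded, and they vanish at distance $L$ or more. Therefore, uniformly in $j$,
$$\operatorname{Var}G_j=j\langle g,g\rangle+O(L^2),\qquad \operatorname{Cov}(G_j,S_j)=O(L^2). \tag{12}$$

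*The limit without conditioning.* Fix $0<\delta<1/2$. Put $j'=\lfloor(1-\delta)n\rfloor$ and $j=j'-L$. Divide $\{1,\dots,j\}$ into blocks of length $\ell=\lfloor n^{1/4}\rfloor$, separated by gaps of length $L$. The sums of $(g_i,\eta_i)$ over the blocks are independent and identically distributed, and so are the sums over the gaps. The gaps and the last incomplete piece contribute variance $O(L^2n/\ell+\ell^2)=o(n)$.

The sum over the first block has norm at most $C(\ell L+|S_\ell|)$. Here $\ell L=o(\sqrt n)$, and the variables $S_\ell^2/\ell$ are uniformly integrable. So Lindeberg's condition holds. By (12), the pair $(G_j,S_{j'})/\sqrt n$ converges to a pair of *independent* centered normal variables with variances $(1-\delta)v$ and $(1-\delta)\sigma^2$. Since $\mathbb EG_j^2/n\to(1-\delta)v$, the variables $G_j^2/n$ are also uniformly integrable.

*Conditioning.* The variable $G_j$ depends only on $X_1,\dots,X_{j'}$. By (6), the density of these letters under $\mathbb P_n$ is, up to a uniform $o(1)$, a bounded continuous function of $S_{j'}/\sqrt n$. By the asymptotic independence just proved, $G_j/\sqrt n$ has the same limit law under $\mathbb P_n$ as under $\mathbb P$. A bounded density preserves uniform integrability, so the first two moments converge under $\mathbb P_n$ as well.

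Finally, (7) and (12) give
$$\mathbb E_n(G_n-G_j)^2\le C(\delta n+L^2),$$
with $C$ independent of $\delta$. Let $n\to\infty$ and then $\delta\to0$, and use (11). ∎

#### Step 6: conclusion

The weight $w=1$ has $\hat w=1$, so $(Y_1-n\mu_1)/\sqrt n\to Z$ with its first two moments. The weight $w=\deg-(1+\sigma^2)$ has $\hat w=0$, so Proposition 14 gives
$$Y_{\deg}-n\mu_{\deg}\approx(1+\sigma^2)(Y_1-n\mu_1). \tag{13}$$
Proposition 13, applied to $w=1$ and $w=\deg$, transfers both statements to the dag. The estimates for $M_1$ and $M_{\deg}$ follow from Proposition 13 and (5). ∎

### A.2 Proof of Theorem 7

Let $t'$ be the left subtree of the root of $\mathrm{fcns}(t)$. It is a uniformly random $m$-labeled binary tree with $n$ nodes. Both $t$ and $t'$ fit the setting of Section 4.1, with $H=\ln b$.

- For $t$, which has $n+1$ nodes, a letter is a label together with a degree $d$, and has probability $2^{-d-1}/m$. Then $\sigma^2=2$, and $p(u)=2b^{-k}$ for each of the $C_{k-1}m^k$ trees with $k$ nodes. By [4, Corollary 4.1], their root degrees add up to $\frac{3(k-1)}{k+1}C_{k-1}m^k=(C_k-C_{k-1})m^k$.
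- For $t'$, a letter is a label together with a subset of $\{\text{left},\text{right}\}$, and has probability $1/b$. Then $\sigma^2=1/2$, and $p(u)=b^{-k}$ for each of the $C_km^k$ trees with $k$ nodes. In $(C_k-C_{k-1})m^k$ of them the root has a right child, and in equally many it has a left child.

We mark the quantities belonging to $t'$ by a prime. Let $\mathrm r$ be the weight that indicates the presence of a right child. The subtrees of $t'$ correspond to the sibling sequences of the non-root nodes of $t$. So, using Lemma 1 for the last identity,
$$\|\mathrm{bdag}(t)\|=1+D'_1,\qquad|\mathrm{bdag}(t)|=1+D'_{\deg},\qquad|\mathrm{hdag}(t)|=D_1+D'_{\mathrm r}+O(m).$$
Since $M_w(n+1)=M_w(n)+O(1)$, the counts above give the centerings $M_S(n)$ of Table 1.

We use the threshold $L=\lfloor\log_bn\rfloor$ for $t'$, and $L+1$ for $t$. Write $\tilde Y_w=Y_w-(n+1)\mu_w$ and $\tilde Y'_w=Y'_w-n\mu'_w$. By Proposition 14, $\tilde Y_1/\sqrt n\to Z$ with its first two moments. By Proposition 13, it now suffices to show
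$$\tilde Y_{\deg}\approx3\tilde Y_1,\qquad \tilde Y'_{\deg}\approx\tfrac32\tilde Y'_1,\qquad \tilde Y'_{\mathrm r}\approx\tfrac12\tilde Y'_{\deg},\qquad \tilde Y'_1\approx2\tilde Y_1 . \tag{14}$$
The first two relations are instances of (13).

The other two follow from a symmetry argument. Let $i_v$ and $j_v$ be the numbers of nodes in the left and right subtrees of a node $v$ of $t'$. Let $\phi(i,j)\in\{-1,0,1\}$ be antisymmetric, and zero for $i+j<L$. Swap the two subtrees at each node independently with probability $1/2$. This preserves the law of $t'$, and multiplies the terms $\phi(i_v,j_v)$ by independent random signs. Hence
$$\mathbb E\Big(\sum_v\phi(i_v,j_v)\Big)^2=\mathbb E\sum_v\phi(i_v,j_v)^2\le\mathbb EY'_1=o(n).$$

Take first $\phi=(\mathbf 1_{j>0}-\mathbf 1_{i>0})\mathbf 1_{i+j\ge L}$. The sum is then $2Y'_{\mathrm r}-Y'_{\deg}$. Since $2\mu'_{\mathrm r}=\mu'_{\deg}$, the third relation follows.

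Take next $\phi=\mathbf 1_{i>L}-\mathbf 1_{j>L}$. We have $\|t/v\|=i_v+1$, so
$$Y_1=1+\#\{v:i_v>L\},\qquad Y'_1=1+\#\{v:i_v>L\}+\#\{v:j_v>L\}.$$
The sum is therefore $2Y_1-Y'_1-1$. Moreover, $\rho'_k=C_k4^{-k}=2\rho_{k+1}$, so $\mu'_1=2\mu_1$. This gives the last relation in (14). ∎

### A.3 Proof of Theorem 8

By Theorem 7 it suffices to expand $A(y)$ and $B(y)$. Let $U$ be uniform on $[0,1]$, let $E$ be an independent exponential variable with mean one, and put $V=\log_b(U/E)$. The variable $V$ has a density and exponentially decaying tails.

Put $z=\log_by$ and $K=\lceil z+V\rceil$. Since $\mathbb P(E/U\ge x)=(1-e^{-x})/x$, we have
$$m^k\big(1-e^{-y/b^k}\big)=y\,4^{-k}\,\mathbb P(K\le k).$$
Let $\beta_k=\binom{2k}k4^{-k}$, so that $C_k4^{-k}=2(\beta_k-\beta_{k+1})$. With $K^+=\max(K,1)$, the two series telescope to
$$A(y)=\frac y2\,\mathbb E\beta_{K^+-1},\qquad B(y)=2y\,\mathbb E\beta_{K^+}.$$

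Stirling's formula gives complete expansions in powers of $1/k$, beginning with
$$\beta_k=\frac1{\sqrt{\pi k}}\Big(1-\frac1{8k}+\cdots\Big),\qquad\beta_{k-1}=\frac1{\sqrt{\pi k}}\Big(1+\frac3{8k}+\cdots\Big).$$
The event $|K-z|>z/2$ has probability $O(e^{-cz})$. Outside this event we expand the powers of $K$ around $z$ by Taylor's formula. Every moment and absolute moment of $K-z$ is a continuous function of $z$ with period one, and hence is bounded. So we may take expectations term by term, remainder included. This yields expansions of the required form to every order.

It remains to compute the first correction. For non-integer $x$,
$$\lceil x\rceil-x=\frac12+\sum_{j\ne0}\frac{e^{2\pi ijx}}{2\pi ij},$$
and the symmetric partial sums are uniformly bounded. Moreover,
$$\mathbb EV=\frac{\gamma-1}{\ln b},\qquad \mathbb Ee^{2\pi ijV}=\frac{\Gamma(1-\chi_j)}{1+\chi_j}.$$
Together these give $\mathbb E(K-z)=Q(y)/\ln b$. Hence
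$$A(y)=\frac{\kappa_my}{2\sqrt{\ln y}}\Big(1-\frac{Q(y)-\frac34\ln b}{2\ln y}+O(\ln^{-2}y)\Big),$$
$$B(y)=\frac{2\kappa_my}{\sqrt{\ln y}}\Big(1-\frac{Q(y)+\frac14\ln b}{2\ln y}+O(\ln^{-2}y)\Big).$$
Substituting $y=n$ and $y=2n$, and re-expanding in powers of $1/\ln n$, gives the last two columns of Table 1. ∎
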